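\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Cyclic phase in the two-dimensional $F=2$ spinor gas: Superfluidity, binding of one-third vortices, and roughness of the trimer phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional $F=2$ Bose gas with cyclic couplings in zero magnetic field. It is treated as a classical lattice field with all five components, density fluctuations, and non-Abelian vortices. We prove that at low temperature $T$ it has a superfluid Gibbs state. One-third vortices are bound into neutral clusters, the superfluid fraction is $1-O(T\ln^2T)$, and the current correlation decays no faster than $r^{-2}$. The relative phase of the $m_F=0,\pm2$ components is not locked, and its kinks have no tension. The height variable is instead the phase of the singlet trimer. It is logarithmically rough, with nine times the variance found in a scalar gas. The proof combines axis and diagonal reflections and requires no knowledge of the spin sector at large distances.
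\end{abstract}

\maketitle

\section{Introduction}

A homogeneous planar Bose gas has no condensate at positive temperature. A scalar gas is nevertheless superfluid below the Berezinskii-Kosterlitz-Thouless (BKT) transition, because its vortices are bound. In a spinor gas this conclusion is much less evident. A vortex can carry a spin rotation along with its circulation, and non-Abelian spin fluctuations become strongly coupled at large distances, however low the temperature.

The cyclic phase of $F=2$ atoms \cite{Ciobanu,Koashi} is a basic example. Pogosov and Machida \cite{PM} studied its thermal fluctuations within the components $m_F=0,\pm2$, whose phases $S_m$ enter the energy through $\chi=2S_0-S_2-S_{-2}$. From Bogoliubov theory and a sine-Gordon mapping they concluded that $\chi$ stays locked in two dimensions up to a roughening temperature near the BKT point. The full ground-state manifold is $[U(1)\times SO(3)]/\mathsf T$, where $\mathsf T$ is the tetrahedral group. Its vortices do not commute and carry circulation in multiples of one third \cite{Makela,Semenoff,Review}, and their energetics has been worked out \cite{Barnett}. For the polar $F=1$ gas, renormalization-group arguments and simulations indicate a superfluid of pairs with disordered spin \cite{Mukerjee}. By analogy one expects a superfluid of trimers in the cyclic case. To our knowledge this superfluidity has not been proved.

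The rigorous theory of the BKT phase and its stiffness \cite{FS,Chayes,Lis,AHPS}, including a recent extension to generalized XY models \cite{Plaga}, relies on correlation inequalities or on dual representations with positive weights. Neither tool is known here: for fixed spin orientations, the $U(1)$ phases have complex, frustrated couplings. Nor can the spin be treated as a small fluctuation on all scales. In the $O(N)$ models with $N\ge3$, spin correlations are now known to decay exponentially at every temperature \cite{OpenAI,Ding}.

In this paper we prove low-temperature superfluidity for the five-component model and identify the variable that replaces $\chi$. The main tool is a white-noise bound for arbitrary local currents, which we apply to the dipole fields of vortex clusters of every size. Several ideas are borrowed. Multiple reflections are from Refs.~\cite{FILS,GJ}, and diagonal reflections have been used in infrared bounds before, for example in Ref.~\cite{ADC}. Our estimate for odd observables was suggested by the Lyons-Zheng decomposition \cite{LZ} and by self-normalized martingale inequalities \cite{Pena}. The successive removal of neutral clusters follows Refs.~\cite{FS,BH}.

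Section II defines the model and states the result, and Section III discusses $\chi$ and its kinks. The Gibbs state is constructed in Section IV, and its currents are estimated in Section V. Section VI shows that vortices are bound. Section VII derives the superfluid density and the roughness. Section VIII contains conclusions.

\section{Cyclic phase: model and main result}

We set the lattice spacing, $k_B$, the ground-state density $n$, and $\hbar^2n/m$ equal to one. The five components $\Psi_m$ at $x\in\mathbb Z^2$ form a complex symmetric traceless $3\times3$ matrix $\psi_x$, with scalar product $\bar\psi\cdot\psi'=\tr\bar\psi\psi'$. The lattice version of the energy of Ref.~\cite{PM}, including the chemical potential, is
\begin{equation}
H=\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_xU(\psi_x),\qquad
U=\frac\alpha2(|\psi|^2-1)^2+\frac\beta2|\mathbf F|^2+\frac\gamma2|\tr\psi^2|^2 .
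\end{equation}
Here $|\mathbf F|^2=2\tr[\psi,\bar\psi]^2$ is the squared spin density, and the cyclic phase corresponds to $\alpha,\beta,\gamma>0$. The weight is $e^{-H/T}$ times Lebesgue measure on $|\psi_x|\le2$. The cutoff serves only to make the single-site space compact. We ignore Lebesgue-null sets of configurations. Positive constants $c,C$ depend at most on $\alpha,\beta,\gamma$.

If $U=0$, the real and imaginary parts of $\psi$ commute, so a rotation diagonalizes $\psi$. Its eigenvalues satisfy $\sum\lambda_a=\sum\lambda_a^2=0$. The ground states therefore form the $U(1)\times SO(3)$ orbit $\mathcal M$ of
\[
\psi_*=\mathrm{diag}(1,\zeta,\zeta^2)/\sqrt3,\qquad \zeta=e^{2\pi i/3}.
\]
The map $\psi\mapsto(|\psi|^2,[\psi,\bar\psi],\tr\psi^2)$ has a surjective differential at $\psi_*$. Indeed, a variation along $\psi_*$ changes only the first entry, and complex multiples of $\bar\psi_*$ change only the third. An off-diagonal variation $\delta\psi_{ab}$ changes only the commutator, by $(\lambda_a-\lambda_b)\delta\bar\psi_{ab}-\text{c.c.}$ Hence $U\ge c\,\mathrm{dist}(\psi,\mathcal M)^2$.

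A \emph{form} is a real antisymmetric function $g(x,y)$ on oriented bonds, and $(g,g')$ is the sum of $gg'$ over unoriented bonds. We put $\nabla f(x,y)=f(y)-f(x)$ and $\dv g(x)=\sum_yg(x,y)$. The counterclockwise sum of $g$ around a plaquette $p$ is $\curl g(p)$. For a finitely supported function $f$ on plaquettes, the divergence-free form $\nabla^\perp f$ is defined by $(g,\nabla^\perp f)=\sum_pf(p)\curl g(p)$.

The singlet trimer amplitude is $\Phi=\tr\psi^3$, with phase $\varphi$. Let $\omega(x,y)\in(-\pi,\pi)$ be the principal value of $\varphi_y-\varphi_x$. The vortex charge and the mass current are
\[
q=\curl\omega/2\pi\in\{0,\pm1\},\qquad j(x,y)=\mathrm{Im}\,\bar\psi_x\cdot\psi_y .
\]
Since $\psi_*^2=\bar\psi_*/\sqrt3$, we have $d\Phi/\Phi=3\,\bar\psi\cdot d\psi$ at every point of $\mathcal M$, for variations in any direction. Thus $q=\pm1$ is a one-third vortex.

Let $E_{xy}=|\psi_x-\psi_y|^2+U(\psi_x)+U(\psi_y)$. When $E_{xy}$ is small, both spinors lie within $C\sqrt{E_{xy}}$ of one point of $\mathcal M$, and Taylor expansion gives
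\begin{equation}
|\omega|\le C\sqrt{E_{xy}},\qquad |j-\omega/3|\le CE_{xy},\qquad |\mathrm{Re}\,\bar\psi_x\cdot\psi_y-1|\le C\sqrt{E_{xy}} .
\label{taylor}
\end{equation}
For larger $E_{xy}$ these bounds hold because the left sides are bounded.

A vector potential $A$ multiplies $\bar\psi_x\cdot\psi_y$ by $e^{iA(x,y)}$. To second order it raises the free energy by $\frac12\rho_s(A)\|A\|_2^2$, where
\begin{equation}
\rho_s(A)=\kappa-\frac{\langle(j,A)^2\rangle}{T\|A\|_2^2},\qquad \kappa=\langle\mathrm{Re}\,\bar\psi_x\cdot\psi_y\rangle .
\end{equation}
For $\dv A=0$ and long wavelengths, this is the usual superfluid density, and $\rho_s/\kappa$ is the superfluid fraction.

\begin{theorem}
Let $\alpha,\beta,\gamma>0$ and $\tau=T\ln(1/T)$. There is $T_0>0$ such that for every $0<T<T_0$ the model has a Gibbs state, invariant under the lattice symmetries and under $U(1)\times SO(3)$, with the following properties.

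(a) The vortices are almost surely partitioned into finite neutral clusters. A given plaquette belongs to a cluster of diameter at least $r\ge1$ with probability at most $C\tau^8r^{-100}$.

(b) We have $|\kappa-1|\le C\sqrt\tau$. Every finitely supported $A\ne0$ with $\dv A=0$ satisfies
\[
\kappa-CT\ln^2(1/T)\le\rho_s(A)\le\kappa .
\]

(c) The correlation $\Gamma(l)=\langle j(0,e_2)\,j(le_1,le_1+e_2)\rangle$ satisfies $\Gamma(2l)\ge cT/l^2$ for all integers $l\ge C$.

(d) With cuts placed only inside the bounding rectangles of the clusters, $\varphi$ unwraps to a real field $h$, with $e^{ih}=e^{i\varphi}$, such that uniformly in $x\ne0$
\[
\langle(h_x-h_0)^2\rangle=9T\,\mathcal R(x)\,\bigl[1+O\bigl(\sqrt T\ln(1/T)\bigr)\bigr].
\]
Here $\mathcal R(x)=\pi^{-1}\ln|x|+O(1)$ is the resistance between $0$ and $x$ in the square grid of unit resistors.
\end{theorem}

At high temperature the Gibbs state is unique and correlations decay exponentially. Part (c) therefore also implies a phase transition.

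\section{Kink: absence of tension}

We first explain why the theorem concerns $\varphi$ and not $\chi$. Let the quantization axis have direction $\nu$ in the eigenframe of $\psi_*$. The number $\xi=\nu_1^2+\zeta\nu_2^2+\zeta^2\nu_3^2$ ranges over the triangle with vertices $1,\zeta,\zeta^2$. The vertices are the states with $\Psi_{\pm1}=0$. If $\psi_\perp$ is the block of $\psi_*$ perpendicular to $\nu$, then
\[
\Psi_0=\sqrt{3/2}\;\nu\cdot\psi_*\nu=\xi/\sqrt2,\qquad
4\Psi_2\Psi_{-2}=(\tr\psi_\perp)^2-4\det\psi_\perp=(\xi^2-4\bar\xi)/3 .
\]
On the ground-state manifold we thus have
\begin{equation}
\chi=\arg\frac{\xi^3}{\xi^3-4|\xi|^2}.
\end{equation}
Move $\xi$ radially from $1$ to $1/4$, along the circle to $\zeta/4$, and radially to $\zeta$. This path of spin rotations joins two states with $\Psi_{\pm1}=0$ and advances $\chi$ by $2\pi$, while $U=0$ throughout. Spread over $L$ sites, it costs $O(1/L)$ per unit length. The kink tension therefore vanishes once $\Psi_{\pm1}$ may be populated.

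Thermal locking fails too. For a smooth finite-range interaction in two dimensions, every Gibbs state is invariant under any compact connected Lie group of internal symmetries \cite{DS,Pfister}. Let $u(\psi)$ be the rotational average of $e^{i\chi}$. Then $e^{i\chi_0}-u(\psi_0)$ has zero mean in every extremal state. Its conditional expectation, given the spinors outside a growing box, consequently tends to zero in $L^1$. Hence
\[
\limsup_{|x|\to\infty}|\langle e^{i(\chi_0-\chi_x)}\rangle|\le\langle|u(\psi_0)|\rangle .
\]
In the state of the theorem, Eq.~(\ref{energy}) below shows that the right side tends to $|u(\psi_*)|$ as $T\to0$. This number is less than one, because $\chi$ is not constant on $\mathcal M$. Locking would require the limit one. What survives of the locking is the rotation-invariant bound $\langle|\tr\psi^2|^2\rangle\le C\tau$.

\section{Reflection-positive state}

Let $\mathcal D$ consist of the eight vectors $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$. A \emph{mirror} of direction $e\in\mathcal D$ is a line $e\cdot x=s$ with $s\in\mathbb Z$. We denote its reflection by $\theta$. A \emph{slab} is the closed region between two parallel mirrors. An observable \emph{lives} in a set if it depends only on the spinors there.

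No bond crosses a mirror, so in finite volume the two sides are independent given the spinors on it. We need reflection positivity for axis and diagonal mirrors together, which periodic boundary conditions do not provide.

\begin{lemma}
At every $T>0$ there is a Gibbs state, with the symmetries stated in the theorem, such that:

(i) $\langle X\,\theta X\rangle\ge0$ for every mirror and every real bounded local $X$ living on one side of it.

(ii) If bounded local observables $R_1,\dots,R_k$ live in parallel slabs with disjoint interiors, and each is odd under the middle mirror of its slab, then
\begin{equation}
\Bigl\langle\prod_ie^{R_i-R_i^2}\Bigr\rangle\le1 .
\label{self}
\end{equation}
\end{lemma}

\emph{Proof.} Consider the octagons $D=\{x:e\cdot x\le d_e\text{ for all }e\in\mathcal D\}$, with integers $d_e$ such that $v_e=d_e/|e|-L$ obeys $|v_e|\le L/100$. Let $Z(D)$ be the partition function with free boundary conditions. By the existence of the thermodynamic limit, $|\ln Z(D)-f_0|D||\le\eta_LL^2$ on this family, with a constant $f_0$ and $0<\eta_L\to0$. Choose $D_L$ to maximize
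\[
\ln Z(D)-f_0|D|-\sqrt{\eta_L}\,Q(D),\qquad Q=\sum_ev_e^2 .
\]
Comparison with a nearly regular octagon gives $Q(D_L)=o(L^2)$.

Fix a mirror $e\cdot x=s$. For large $L$ it meets only the two sides of $D_L$ perpendicular to it. Doubling either half by reflection gives octagons $D^\pm$ of the same family, with $|D^+|+|D^-|=2|D_L|$. A side with normal $e'$ that is retained has an image whose offset is $v_{e'}-2s\,e\cdot e'/(|e|^2|e'|)$. It follows that the average of $Q(D^\pm)$ over both halves and both mirrors $\pm s$ is $Q(D_L)+O(s^2)$.

Let $a_s^\pm$ be the partition functions of the two halves, regarded as $L^2$ functions of the spinors on the mirror. Each carries half of the energy on the mirror. Then $Z(D_L)=(a_s^-,a_s^+)$ and $Z(D^\pm)=\|a_s^\pm\|^2$, so
\[
\Delta_s=\tfrac12\ln Z(D^+)+\tfrac12\ln Z(D^-)-\ln Z(D_L)\ge0 .
\]
Maximality gives $\Delta_s+\Delta_{-s}\le C\sqrt{\eta_L}\,s^2$. Thus $\Delta_s\to0$ for each fixed mirror.

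Now fix the slab $|e\cdot x-s|\le w$, and identify its walls through $\theta$. Its intersection with $D_L$ is symmetric, so its transfer operator has the form $S=M^*M\ge0$. Normalize $a=a^-_{s-w}$ and $b=a^+_{s+w}$ to unit length, and rescale $S$ so that $(a,Sb)=1$. The limits $\Delta_{s\pm w}\to0$ say that $\|Sa\|\to1$ and $\|Sb\|\to1$. Hence $\|Sb-a\|\to0$ and $\|Sa-b\|\to0$, and
\[
\|b-a\|\le\|(1+S)(b-a)\|=\|(Sb-a)-(Sa-b)\|\to0 .
\]
Replacing $a$ by $b$ changes the law of the slab by at most $(|a-b|,Sb)\to0$ in total variation. In the modified law the two halves are conditionally independent and identically distributed, up to reflection, given the middle mirror.

Local densities are bounded and equicontinuous by the Gibbs property. We may therefore take a subsequence converging in total variation on every finite set. Its limit is a $U(1)\times SO(3)$-invariant Gibbs state, is invariant under every mirror, and satisfies (i).

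For (ii), work in $D_L$ and order the slabs from left to right. Put $W_i=e^{R_i-R_i^2}$. Let $u_i$ be the conditional expectation of $W_i\cdots W_k$ given the left wall of slab $i$, with $u_{k+1}=1$. Let $u'$ be that of $W_{i+1}\cdots W_k$ given the right wall of slab $i$. The Markov property gives $\|u'\|_2\le\|u_{i+1}\|_2$ and $\|u_i\|_2^2=\langle u_iW_iu'\rangle$.

Given the spinors $\sigma$ on the middle mirror, $u_i$ and $u'$ are independent. Therefore
\[
\langle u_iW_iu'|\sigma\rangle\le\bigl(\langle u_i^2|\sigma\rangle\langle u'^2|\sigma\rangle\langle W_i^2|\sigma\rangle\bigr)^{1/2}.
\]
Up to an error vanishing in $L^1$, the symmetry of the slab gives
\[
\langle W_i^2|\sigma\rangle=\langle e^{-2R_i^2}\cosh2R_i|\sigma\rangle\le1 .
\]
All these functions are uniformly bounded, so $\|u_i\|_2^2\le\|u_i\|_2\|u_{i+1}\|_2+o(1)$. Induction yields Eq.~(\ref{self}) in the limit.

The mirrors generate all lattice symmetries that preserve the even sublattice. Averaging the state with its translate by $e_1$ gives full invariance and preserves (i) and (ii). $\square$

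From now on $\langle\cdot\rangle$ denotes this state.

\section{Fluctuations of local currents}

\subsection{Reflection norms}

Let $G\ge0$ be a bounded local observable living in a slab. Successive reflections in the walls produce a row $G_1=G,G_2,\dots$ of copies. Define
\[
z(G)=\lim_{k\to\infty}\langle G_1\cdots G_{2k}\rangle^{1/2k}.
\]
Each wall defines a Hilbert space of observables on its right, with squared norm $\langle X\theta X\rangle$. Multiplication by $G$ is a map $\hat G$ from the space of the right wall to that of the left wall, and $z(G)=\|\hat G\|$ \cite{FILS,GJ}. Indeed, the diagonal element of $(\hat G^*\hat G)^k$ in the vector $1$ is $\langle G_1\cdots G_{2k}\rangle$. In a bounded vector $X$ it is at most $\|X\|_\infty^2$ times this number. The iterated Schwarz inequality then gives the claim.

Consequently $z$ is subadditive, homogeneous, and monotone, with $z(1)=1$. It does not increase when the slab is enlarged. For observables in parallel slabs with disjoint interiors,
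\begin{equation}
\Bigl\langle\prod_iG^{(i)}\Bigr\rangle\le\prod_iz(G^{(i)}).
\label{chess}
\end{equation}

Suppose $G$ lives in the disk $B(x,r)$, with $x\in\mathbb Z^2$ and $r\ge3$. Let $z_e(G)$ refer to the narrowest slab of direction $e$ containing the disk. Its half-width lies in $[r,r+1)$. Put
\[
N_{x,r}(G)=\max_{e\in\mathcal D}z_e(G),\qquad \|X\|_{p;x,r}=N_{x,r}(|X|^p)^{1/p}.
\]
We identify events with their indicators. By convexity, these quantities obey the Minkowski and Jensen inequalities. They dominate the ordinary $L^p$ norms, respect lattice symmetries, and do not increase when the disk is replaced by one containing it.

\begin{lemma}
(i) If $G,G'\ge0$ live in $B(x,r)$ and $B(y,r)$, and $d=|x-y|\ge20r$, then
\[
N_{x,10d}(GG')\le N_{x,r}(G)\,N_{y,r}(G').
\]
(ii) For every direction $e$, $N_{x,r}(G)\le z_e(G^4)^{1/4}$.
\end{lemma}

\emph{Proof.} (i) Fix the direction of the row. Let $(u,v)$ be the components of $y-x$ along and across it. The copies of the two disks have centers $(2wi,0)$ and $(2wi+(-1)^iu,v)$, where $w\ge10d$. If $|u|\ge3r$, they lie in disjoint slabs of the same direction. Otherwise $|v|\ge17r$, and they lie in disjoint slabs of a direction at $45^\circ$ to it. In both cases Eq.~(\ref{chess}) applies.

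(ii) Let $e'$ make an angle of $45^\circ$ with $e$. In a row of direction $e'$, the odd-numbered copies are translates of $G$. Their spacing along $e$ is at least $4r/\sqrt2\ge2(r+1)$. The even-numbered copies are the mirror image of such a family. The Schwarz inequality and Eq.~(\ref{chess}) give $z_{e'}(G)\le z_e(G^2)^{1/2}$. A second application reaches the direction perpendicular to $e$, and Jensen's inequality completes the proof. $\square$

\subsection{White-noise bound}

\begin{lemma}
Let $\rho\ge3$ and $r\ge10\rho$. Suppose that bounded observables $R_t$ live in $B(x,r/2)$, and that $R_t$ is odd under the mirror $e\cdot y=t$ and lives within distance $\rho$ of it. Then, for $p=2,4$,
\[
\Bigl\|\sum_tR_t\Bigr\|_{p;x,r}\le C\sqrt\rho\,\Bigl(\sum_t\|R_t\|_{2p;x,r}^2\Bigr)^{1/2}.
\]
\end{lemma}

\emph{Proof.} Split the indices into at most $C\rho$ residue classes, so that within a class the $R_t$ occupy disjoint thin slabs. For one class put $X=\sum R_t$ and $V=\sum R_t^2$. Apply Eq.~(\ref{self}) to the observables $4\lambda R_t$ and all their copies in a row. This gives $z_e(e^{4\lambda X-16\lambda^2V})\le1$. By Lemma 2(ii),
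\[
N_{x,r}(e^{\lambda X-4\lambda^2V})\le1\quad\text{for all real }\lambda .
\]
For $\lambda>0$ use $|X|\le4\lambda V+\lambda^{-1}(\lambda|X|-4\lambda^2V)_+$ and $u_+^p\le p!\,e^u$. We obtain
\[
\|X\|_{p;x,r}\le4\lambda\sum_t\|R_t\|_{2p;x,r}^2+(2\,p!)^{1/p}/\lambda .
\]
Optimize in $\lambda$, and sum over the classes with the Schwarz inequality. $\square$

Call a bounded random form $Y$ \emph{covariant of range} $\rho\ge3$ if $Y(x,y)$ lives in $B(x,\rho)$ and the map $\psi\mapsto Y$ commutes with the lattice symmetries. We write $[Y]_p=\|Y(x,y)\|_{p;x,\rho}$, which is the same for all bonds.

\begin{lemma}
For such a form $Y$, a deterministic form $g$ supported in $B(x,s)$, and $r\ge10(s+\rho)$,
\begin{equation}
\|(Y,g)\|_{2;x,r}\le C\bigl(\rho\|g\|_2+\|\dv g\|_1\bigr)[Y]_8 .
\label{white}
\end{equation}
\end{lemma}

\emph{Proof.} For the four unit vectors $a$, put $Y_a(y)=Y(y,y+a)$ and $g_a(y)=g(y,y+a)$. Then
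\[
8(Y,g)=\sum_y\dv g(y)\dv Y(y)+\sum_{\{a,b\}}\sum_y(g_a-g_b)(Y_a-Y_b)(y).
\]
The triangle inequality bounds the first sum.

The observable $(Y_a-Y_b)(y)$ is odd under the mirror through $y$ of direction $a-b$. For a fixed pair $\{a,b\}$, group the sites by these mirrors and call the partial sums $R_t$. Lemma 3 with $p=2$ bounds their total by $C\sqrt\rho\,(\sum_t\|R_t\|_{4;x,r}^2)^{1/2}$.

To estimate one $R_t$, choose a third unit vector $a'$ and write
\[
Y_a-Y_b=(Y_a-Y_{a'})+(Y_{a'}-Y_b).
\]
Neither $a-a'$ nor $a'-b$ is parallel to $a-b$. The sites contributing to $R_t$ therefore lie on distinct mirrors of each new direction. Lemma 3 with $p=4$ gives
\[
\|R_t\|_{4;x,r}^2\le C\rho\,[Y]_8^2\sum_{y\text{ on mirror }t}(g_a-g_b)^2(y).
\]
Summation over $t$ proves Eq.~(\ref{white}). $\square$

\subsection{Low temperatures}

Let $T\le1/2$, and let $H_\Lambda$ be the energy inside a finite set $\Lambda$. Interactions across its boundary are bounded. Restricting the partition function to $|\psi_x-\psi_*|\le\sqrt T$ bounds it below by $(cT^5)^{|\Lambda|}$. The Gibbs property therefore gives
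\begin{equation}
\langle e^{H_\Lambda/2T}\rangle\le e^{C|\partial\Lambda|/T}(CT^{-5})^{|\Lambda|}.
\label{volume}
\end{equation}
Take $G=e^{E_{xy}/4T}$, regarded as living in $B(x,3)$. Apply Eq.~(\ref{chess}), in the perpendicular direction, to a whole row of its copies. This bounds the row by the limit of $2k\times2k'$ arrays. The bonds in an array are disjoint, so the product of the copies is at most $e^{H_\Lambda/2T}$, with $|\Lambda|\le Ckk'$ and $|\partial\Lambda|\le C(k+k')$.

Use Eq.~(\ref{volume}), and let first $k'$ and then $k$ tend to infinity. The result is $N_{x,3}(G)\le T^{-C}$. Hence $N_{x,3}(E_{xy}>u\tau)\le T^{u/4-C}$ for every $u>0$. Since $E_{xy}$ is bounded, a large constant $u$ gives
\begin{equation}
\|E_{xy}\|_{8;x,3}\le C\tau .
\label{energy}
\end{equation}
The forms $\omega$ and $j$ are covariant of range 3. By Eq.~(\ref{taylor}),
\begin{equation}
[\omega]_{16}\le\varepsilon:=C\sqrt\tau,\qquad [j-\omega/3]_8\le C\tau,\qquad |\kappa-1|\le C\sqrt\tau .
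\label{start}
\end{equation}

\section{Vortices: binding on all scales}

Fix a sufficiently large absolute constant $\ell_0$, and put $\ell_{k+1}=\ell_k^{3/2}$. Distances between plaquettes are measured between their centers. Starting from $q_0=q$, we define charge fields $q_k$ as follows.

A \emph{$k$-cluster} is a nonempty subset of the support of $q_k$ that has diameter at most $100\ell_k$ and is farther than $\ell_{k+1}/100$ from the rest of that support. Distinct $k$-clusters are disjoint. We obtain $q_{k+1}$ by erasing every $k$-cluster of total charge zero. By induction, $q_k(p)$ lives in $B(x,\ell_k)$ for any corner $x$ of $p$. Put
\[
y_k=N_{x,\ell_k}\bigl(q_k(p)\ne0\bigr).
\]

For each erased $k$-cluster $K$, join opposite charges by simple dual paths inside its bounding rectangle, using a translation-covariant rule. This gives an integer form $m_K$, supported on interior bonds of the rectangle, with $\curl m_K=q_k1_K$ and $|m_K|\le C\ell_k^2$. Let $P_K$ be the average of the eight forms obtained by conjugating the rule with the symmetries of the square.

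The sum $P_k=\sum_KP_K$ is covariant of range $\ell_{k+1}$ and has curl $q_k-q_{k+1}$. It vanishes on a bond unless $q_k\ne0$ on one of $C\ell_k^2$ nearby plaquettes. Hence
\begin{equation}
[P_k]_8\le C\ell_k^2(\ell_k^2y_k)^{1/8}.
\label{dipole}
\end{equation}
The form $\omega_k=\omega-2\pi\sum_{i<k}P_i$ has curl $2\pi q_k$.

\begin{lemma}
If $\varepsilon$ is sufficiently small, then for all $k$
\[
y_k\le\delta\ell_k^{-100},\qquad \delta=\ell_0^{100}\varepsilon^{16}.
\]
\end{lemma}

\emph{Proof.} A vortex requires $|\omega|\ge\pi/2$ on one of four bonds. Thus $y_0\le4(2\varepsilon/\pi)^{16}\le\varepsilon^{16}$.

Assume the bound up to level $k$. By Eq.~(\ref{dipole}),
\begin{equation}
\sum_{i\le k}\ell_{i+1}[P_i]_8\le C\varepsilon^2 ,
\label{sum}
\end{equation}
with $C$ independent of $k$. Apply Lemma 4 separately to $\omega$ and to each $P_i$ with $i<k$. For $g$ supported in $B(y,s)$ with $s\ge\ell_k$, we get
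\begin{equation}
\|(\omega_k,g)\|_{2;y,20s}\le C\varepsilon\bigl(\|g\|_2+\|\dv g\|_1\bigr).
\label{level}
\end{equation}

Suppose $q_{k+1}(p)\ne0$, so that $q_k(p)\ne0$. There are two cases.

\emph{A second charge is present.} This means that $q_k(p')\ne0$ for some $p'$ with $50\ell_k<|p'-p|\le\ell_{k+1}/50$. By Lemma 2(i) and subadditivity, this event has $N_{x,\ell_{k+1}}$ at most
\[
\ell_{k+1}^2y_k^2\le\delta^2\ell_{k+1}^{2-400/3}\le\tfrac12\delta\ell_{k+1}^{-100}.
\]

\emph{No such charge is present.} Then the charges within $50\ell_k$ of $p$ form a $k$-cluster. It was not erased, so its total charge is a nonzero integer.

Put $s_i=10^{4i}\ell_k$, and let $I$ be the largest index with $s_{I+1}\le\ell_{k+1}$. Our choice of $\ell_0$ ensures $I\ge16$ and $I\ge c\ln\ell_{k+1}$. Let $f_i$ equal one within distance $s_i$ of $p$, vanish beyond $2s_i$, and be linear in the distance in between. In the present case
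\begin{equation}
|(\omega_k,\nabla^\perp f_i)|=2\pi\Bigl|\sum_{p'}f_i(p')q_k(p')\Bigr|\ge2\pi,\qquad 1\le i\le I .
\label{winding}
\end{equation}
Let $\mathcal A_i$ be the event that the inequality $|(\omega_k,\nabla^\perp f_{i'})|\ge2\pi$ holds for all $1\le i'\le i$. The event $\mathcal A_0$ is certain.

Cut $\nabla^\perp f_i$ along a grid of mesh $s_i/1000$. This produces at most $n_0$ pieces $g$, where $n_0$ is absolute. Each is supported in a disk $B(y,s_i/1000)$ with $s_i/2\le|y-x|\le3s_i$. Moreover $\|g\|_2+\|\dv g\|_1\le C$, because $|g|\le1/s_i$ and divergence appears only along the cuts.

On $\mathcal A_i$, some piece satisfies $|(\omega_k,g)|\ge2\pi/n_0$. By Eq.~(\ref{level}), this last event has $N_{y,s_i/50}\le C\varepsilon^2$. The event $\mathcal A_{i-1}$ lives in $B(x,30s_{i-1})\subset B(x,s_i/50)$. Lemma 2(i) and summation over the pieces give
\[
N_{x,30s_i}(\mathcal A_i)\le C\varepsilon^2N_{x,30s_{i-1}}(\mathcal A_{i-1}).
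\]
For small $\varepsilon$, uniformly in $k$, the second case thus contributes at most
\[
(C\varepsilon^2)^I\le\varepsilon^{I}\varepsilon^{I/2}\le\varepsilon^{16}\,\ell_{k+1}^{-(c/2)\ln(1/\varepsilon)}\le\tfrac12\delta\ell_{k+1}^{-100}.
\]
Adding the two cases completes the induction. $\square$

Probabilities are bounded by reflection norms, and $y_k\to0$. Hence every vortex is almost surely erased at a finite level. A plaquette in a cluster of diameter at least $r$ must survive to the first level with $100\ell_k\ge r$. Lemma 5 now proves part (a) of the theorem.

\section{Superfluid density and roughness}

Since $\sum_k\ell_k^2y_k<\infty$, almost surely only finitely many $P_k$ are nonzero on each bond. The limit $\omega_\infty=\omega-2\pi\sum_kP_k$ is curl-free. We decompose the current as
\[
j=\tfrac13\omega_\infty+Y,\qquad Y=\bigl(j-\tfrac13\omega\bigr)+\tfrac{2\pi}3\sum_kP_k .
\]
Apply Lemma 4 term by term, using Eqs.~(\ref{start}) and (\ref{sum}). For every finitely supported $g$,
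\begin{equation}
\langle(Y,g)^2\rangle^{1/2}\le C\tau\bigl(\|g\|_2+\|\dv g\|_1\bigr).
\label{rest}
\end{equation}
If $A$ is finitely supported and divergence-free, then $(\omega_\infty,A)=0$. Therefore
\begin{equation}
\langle(j,A)^2\rangle\le C\tau^2\|A\|_2^2 .
\label{trans}
\end{equation}
Together with Eq.~(\ref{start}), this proves part (b).

The longitudinal current is fixed by gauge invariance. Make the change of variables $\psi_x\to e^{isf(x)}\psi_x$, with $f$ finitely supported, in $\langle(j,g)\rangle$. Differentiation at $s=0$ gives
\begin{equation}
\langle(j,\nabla f)(j,g)\rangle=\kappa T\,(\nabla f,g).
\label{ward}
\end{equation}
The lattice Laplacian of any finitely supported form is a sum $\nabla f+\nabla^\perp f'$ with $f,f'$ finitely supported. Equations (\ref{trans}) and (\ref{ward}) thus show that the spectral measure of $j$ has a bounded density away from zero momentum.

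There is no atom at zero momentum either. If $g$ equals one on the parallel bonds of an $L\times L$ square, Lemma 4 gives $\langle(j,g)^2\rangle=O(L^2)$, whereas an atom would give order $L^4$. So $g\mapsto(j,g)$ extends continuously to square-summable forms.

Let $\Pi$ be the orthogonal projection onto the closure of the finitely supported gradients. The complementary space is the closure of the forms $\nabla^\perp f$. We conclude that
\begin{equation}
\bigl|\langle(j,g)(j,g')\rangle-\kappa T(g,\Pi g')\bigr|\le C\tau^2\|(1-\Pi)g\|_2\,\|(1-\Pi)g'\|_2 .
\label{cov}
\end{equation}

To prove part (c), let $g$ equal one on the upward bonds $(y,y+e_2)$ with $l\le y_1<2l$ and $0\le y_2<l$. Let $\theta$ be the reflection in $x_1=0$. At small momenta the relevant entry of $\Pi$ is asymptotic to $k_2^2/|k|^2$. Away from the origin, its Fourier transform is $(x_1^2-x_2^2)/(2\pi|x|^4)$, which is positive for all separations between the square and its image. Rescaling and Plancherel's theorem give $l^{-2}(g,\Pi\theta g)\to c_0>0$. Since $\tau^2/T\to0$, Eq.~(\ref{cov}) yields
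\[
\langle(j,g)(j,\theta g)\rangle\ge cTl^2
\]
for small $T$ and $l\ge C$.

The left side is the squared norm of $(j,g)$ in the Hilbert space of the mirror. In this space $j(y,y+e_2)$ has squared norm $\Gamma(2y_1)$. Translation away from the mirror is a contraction, so $\Gamma(2y_1)\le\Gamma(2l)$ on the square. The triangle inequality gives $l^4\Gamma(2l)\ge cTl^2$, which is part (c).

For part (d), note that $\omega-2\pi\sum_Km_K$ is curl-free and agrees with $\nabla\varphi$ modulo $2\pi$. It is therefore the gradient of a real field $h$ with $e^{ih}=e^{i\varphi}$.

For a $k$-cluster, $P_K-m_K$ is the gradient of a function $b_K$ that vanishes outside the bounding rectangle and satisfies $|b_K|\le C\ell_k^3$. With $b=\sum_Kb_K$ we have
\[
\nabla h=\omega_\infty+2\pi\nabla b,\qquad
\langle b_x^2\rangle^{1/2}\le C\sum_k\ell_k^3(\ell_k^2y_k)^{1/2}\le C\tau^4 .
\]
Hence, for any finitely supported unit flow $g$ from $0$ to $x$,
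\[
h_x-h_0=3(j,g)-3(Y,g)+2\pi(b_x-b_0).
\]
Here $\|\dv g\|_1=2$. The projection $\Pi g$ is the electrical current, so $\|\Pi g\|_2^2=\mathcal R(x)\ge1/2$. By adding forms $\nabla^\perp f$ to $g$, we can make $\|(1-\Pi)g\|_2$ arbitrarily small. Equations (\ref{rest}) and (\ref{cov}) then give
\[
\langle(h_x-h_0)^2\rangle^{1/2}=\bigl[3\sqrt{\kappa T}+O(\tau)\bigr]\sqrt{\mathcal R(x)} .
\]
Squaring and using $\kappa=1+O(\sqrt\tau)$ proves part (d), and with it the theorem.

\section{Conclusions}

We have proved that the two-dimensional five-component lattice model of the cyclic phase has a superfluid Gibbs state at low temperature, for all positive $\alpha,\beta,\gamma$. Its one-third vortices are bound on every scale, and its superfluid fraction tends to one as $T\to0$. In zero field this replaces the locked phase of $\chi$ proposed in Ref.~\cite{PM}, since spin rotations remove both the locking and the kink tension. The trimer phase is rough throughout this low-temperature regime. In physical units its variance grows as $(9mk_BT/\pi\hbar^2n)\ln r$, to leading order in $T$.

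Lemmas 1--5 use only a symmetric nearest-neighbor interaction, a compact single-site space, and a circle-valued observable with small increments in the sense of Eq.~(\ref{start}). The binding of vortices therefore does not depend on the long-distance behavior of the remaining degrees of freedom.

The theorem concerns the classical lattice field and the Gibbs state constructed in Section IV; we do not prove uniqueness of that state. We also do not locate the transition or establish its expected ninefold stiffness jump. Part (d) suggests that $\langle\Phi_0\bar\Phi_x\rangle$ decays with an exponent close to $9T/2\pi$, but a pointwise lower bound on this correlator is not proved here.

\end{document}
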